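\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\def\conv{\operatorname{conv}}
\def\vol{\operatorname{vol}}
\def\gap{\operatorname{gap}}
\def\Lat{\mathsf{L}}
\def\np{\operatorname{\mathsf{NPol}}}
\def\e{\mathbf{e}}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title[Large gaps and minimal normal polytopes]{Large gaps above normal polytopes\\ and minimal normal 3-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruns, Gubeladze and Micha{\l}ek found normal polytopes of dimensions $4$ and $5$ that cannot be enlarged to a normal polytope by one lattice point. We show that in every dimension $d\ge4$ no bounded number of points suffices: there are normal $d$-polytopes of arbitrarily large volume $V$ whose normal enlargements all require at least $c_dV^{1-1/(d-2)}$ new lattice points. For comparison, $O(V)$ points are always enough. At the other end of the poset of normal polytopes, we construct infinitely many minimal elements of dimension $3$, answering a question of the same authors.
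\end{abstract}

\maketitle

\section{Introduction}

A lattice polytope $P\subset\RR^d$ is \emph{normal} if, for all $c\ge1$, every lattice point of $cP$ is a sum of $c$ lattice points of $P$. Bruns, Gubeladze and Micha{\l}ek \cite{BGM} organized the normal polytopes in $\RR^d$ into a poset $\np(d)$. Its order is generated by the inclusions that add exactly one lattice point; between $d$-polytopes these are called \emph{quantum jumps}. A convex body can always be enlarged or shrunk a little, and the extremal elements of $\np(d)$ record where the discrete model loses this flexibility.

The central discovery of \cite{BGM}, made by computer search, is that $\np(4)$ and $\np(5)$ have maximal elements. To measure how strongly a normal polytope $P\subset\RR^d$ resists enlargement, put
$$
\gap(P)=\min\big\{\#\big((Q\setminus P)\cap\ZZ^d\big)\ :\ Q\in\np(d),\ Q\supsetneq P\big\}.
$$
Maximality means $\gap(P)\ge2$. One might hope to remove the maximal elements by allowing each jump to add a bounded number of points. Our first theorem excludes this. Volumes are normalized so that a unimodular simplex has volume $1$.

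\begin{theorem}\label{main-gap}
For every $d\ge4$ there is a constant $c_d>0$ such that, for all sufficiently large $V$, there is a normal $d$-polytope $P\subset\RR^d$ with
$$
\vol(P)\le V\qquad\text{and}\qquad\gap(P)\ge c_d\,V^{1-\frac1{d-2}}.
$$
\end{theorem}

Since one always has $\gap(P)\le(d-1)^d\vol(P)$, the exponent is within $1/(d-2)$ of the best possible one. We do not determine the exact exponent for a fixed $d$.

Minimal elements were studied before the poset was defined. Under the name \emph{tight polytopes} they led Bruns and Gubeladze \cite{BGcov} to a normal polytope that is not covered by unimodular simplices. Examples are known in all dimensions $\ge4$. Whether they exist in dimension $3$ was asked in \cite[Question 7.2(a)]{BGM}, and Gubeladze's survey \cite[\S3.1]{Gu} reports that many millions of trials produced none. The closest example we know is \cite[Example 4.8]{BGM}, in which two of the six vertices cannot be removed individually. We show that all vertices can be blocked at once.

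\begin{theorem}\label{main-min}
The poset $\np(3)$ has infinitely many $3$-dimensional minimal elements up to unimodular equivalence. One of them is the convex hull of the twelve points obtained by cyclically permuting the coordinates of
$$
(4,0,-5),\qquad(8,1,-8),\qquad(-7,9,0),\qquad(-3,6,1).
$$
\end{theorem}

Section \ref{Basics} collects the standard facts that we use. Theorem \ref{main-gap} is proved in Section \ref{Gaps}. The examples are cross-polytopes, glued from the rectangular simplices studied in \cite{BGrect}. The idea of using such cross-polytopes comes from \cite[Theorem 4.3]{BGM}, where they provide $3$-polytopes surrounded by empty lattice strata. Theorem \ref{main-min} is proved in Section \ref{Minimal}; there the examples correspond to integer points on a hyperbola. Neither proof depends on computer calculations.

\section{Basic notions}\label{Basics}

For $X\subset\RR^d$ we write $\Lat(X)=X\cap\ZZ^d$. The standard basis is $\e_1,\dots,\e_d$. Inequalities between vectors, strict or not, are required to hold in every coordinate.

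\begin{proposition}\label{facts}
\begin{enumerate}[{\rm(a)}]
\item Lattice polytopes of dimension $\le2$ are normal. Faces and products of normal polytopes are normal, and so is a lattice polytope that is a union of normal polytopes.
\item A lattice $3$-polytope $Q$ is normal if $\Lat(2Q)=\Lat(Q)+\Lat(Q)$.
\item For a lattice $d$-polytope $P$ with $d\ge2$, the polytope $(d-1)P$ is normal.
\item A lattice $d$-polytope $P$ has at most $\vol(P)+d$ lattice points.
\end{enumerate}
\end{proposition}

For (a)--(c) see \cite[Ch.~2]{BGbook} or \cite[Theorem 3.2 and Lemma 3.3]{BGM}. Part (d) is Blichfeldt's classical inequality. If $d\ge3$ and $0$ is a vertex of a normal $d$-polytope $P$, then $P\subsetneq(d-1)P$. So (c) and (d) give the bound $\gap(P)\le(d-1)^d\vol(P)$ mentioned above.

\section{Large gaps above normal polytopes}\label{Gaps}

Throughout this section $d\ge4$ and $k=d-3$.

\subsection{The cross-polytopes}
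Let $a\ge20d$ be a multiple of $6$, let $\beta\ge1$ be an integer, and put $N=\beta a$. We write the points of $\RR^d$ as $(x,y)$ with $x\in\RR^2$ and $y\in\RR^{k+1}$, and set
$$
X(x)=2|x_1|+3|x_2|,\qquad |y|=\sum_i|y_i|,\qquad\nu(x,y)=\beta X(x)+|y|.
$$
Our polytope is
\begin{align*}
P=P(a,\beta)&=\conv\Big(\pm\frac a2\e_1,\ \pm\frac a3\e_2,\ \pm(N+1)\e_3,\ \dots,\ \pm(N+1)\e_d\Big)\\
&=\Big\{(x,y)\ :\ \frac{X(x)}a+\frac{|y|}{N+1}\le1\Big\}.
\end{align*}
The defining inequality is equivalent to $\nu(x,y)+X(x)/a\le N+1$. Therefore $P$ contains all real points with $\nu\le N$, and its only other lattice points are the $(0,y)$ with $|y|=N+1$.

\begin{lemma}\label{cross-normal}
The polytope $P$ is normal.
\end{lemma}

\begin{proof}
By symmetry and Proposition \ref{facts}(a) it suffices to treat $\Delta=P\cap\RR_+^d$. Let $(x,y)\in\Lat(c\Delta)$ with $c\ge2$. We use induction on $c$.

If $|y|\ge N+1$, there is an integer vector $0\le y'\le y$ with $|y'|=N+1$. If $X(x)\ge a+2$, then $\lfloor x_1/3\rfloor+\lfloor x_2/2\rfloor\ge a/6$, so there is an integer vector $0\le x'\le x$ with $X(x')=a$. Subtracting $(0,y')$ or $(x',0)$, respectively, leads to $(c-1)\Delta$.

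Now let $|y|\le N$ and $X(x)\le a+1$. As $0\in\Delta$, we only need a representation with at most $c$ summands. If $X(x)\le a$, take $(x,0)+(0,y)$. If $X(x)=a+1$, split off a unit vector to get $x=x'+x''$ in $\ZZ_+^2$ with $X(x'),X(x'')\le a$. For $c\ge3$ take $(x',0)+(x'',0)+(0,y)$. For $c=2$ we have $|y|\le(N+1)(1-1/a)$, and hence
$$
|y|\le N-\beta=\big(N-\beta X(x')\big)+\big(N-\beta X(x'')\big).
$$
Thus $y=y'+y''$ in $\ZZ_+^{k+1}$ with $\nu(x',y')\le N$ and $\nu(x'',y'')\le N$.
\end{proof}

\subsection{Counting new lattice points}
For $t\ge0$ let $\Sigma(t)=\{y\in\RR_+^{k+1}:|y|=t\}$, and put $M=(N/5)^k/k!$. We shall repeatedly use the estimate
\begin{equation}\label{count}
\#\Lat\big(y+\Sigma(t)\big)\ge M\qquad\text{if } y\in\RR_+^{k+1},\quad t\ge N/4,\quad |y|+t\in\ZZ.
\end{equation}
Indeed, rounding $y$ up gives a lattice translate of $\Sigma(t')$ inside $y+\Sigma(t)$, with an integer $t'\ge t-k-1\ge N/5$. This translate has $\binom{t'+k}k\ge M$ lattice points.

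\begin{theorem}\label{many}
There is a number $a_0$, depending only on $d$, with the following property. If $a\ge a_0$, and $Q\supsetneq P(a,\beta)$ is a lattice polytope with $\Lat(2Q)=\Lat(Q)+\Lat(Q)$, then $Q$ has at least $M/2$ lattice points outside $P(a,\beta)$.
\end{theorem}

\begin{proof}
Call the points of $\Lat(Q)\setminus P$ \emph{new}. Choose a new point $z=(x,y)$ with $\nu(z)$ maximal. After changing signs of coordinates we can assume $z\ge0$. Note that $\nu$ is linear on $\RR_+^d$.

\smallskip\noindent\emph{Step 1.} Suppose $\nu(z)\ge N+2$. Choose $x'\in\{1,2\}^2$ with $x'\equiv x\pmod2$, and $\epsilon\in\{0,1\}$ such that $\nu(z)+N-\epsilon$ is even. Put $t=N-\epsilon-\beta X(x')$. Then $t\ge N-11\beta\ge N/2$ and $\{x'\}\times\Sigma(t)\subset P$. Taking midpoints with $z$ gives
$$
\Big\{\frac{x+x'}2\Big\}\times\Big(\frac y2+\Sigma\Big(\frac t2\Big)\Big)\subset Q.
$$
On this set $\nu$ has a constant integer value $\ge N+1$, and the first component is a nonzero lattice point. By \eqref{count} it contains at least $M$ new points.

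From now on we assume $\nu\le N+1$ on $Q$. Let $Z$ be the set of new points in $\RR_+^d$. These are exactly the points of $\Lat(Q)\cap\RR_+^d$ with $\nu=N+1$ and nonzero first component. Let $Z_1$ and $Z_2$ be the subsets of $Z$ defined by $x_2\le1$ and by $x_1\le2$, respectively. Finally, put $E=\{0\}\times\Sigma(N+1)\subset P$.

\smallskip\noindent\emph{Step 2.} The function $X$ does not take the value $1$ on $\ZZ^2$. Hence $\lambda=3/(2X(x))$ is at most $3/4$. Moreover, $\lambda x\le(1,1)$. Consider
$$
W=\Lat\Big(\lambda y+\Sigma\big((1-\lambda)(N+1)+\beta/2\big)\Big).
$$
The coordinate sum on this simplex is $N+1-\beta$, so $\#W\ge M$ by \eqref{count}. We claim:
\begin{equation}\label{dominate}
\text{for every $\eta\in W$ and $j=1,2$ there is $(x',y')\in Z_j$ with $y'\le\eta$.}
\end{equation}

Put $\xi_1=(a/2-1,1)$ and $\xi_2=(2,a/3-1)$. Then $X(\xi_j)=a+1$, and the point $w=(\xi_j,\eta)$ satisfies $\nu(w)=2N+1$. By the definition of $W$ there is a point
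$$
z^*\in\lambda z+(1-\lambda)E\subset Q\qquad\text{with}\qquad 0\le z^*\le w.
$$
Since $\nu(z^*)=N+1$, we get $\nu(w-z^*)=N$ and $w-z^*\in P$. Thus $w\in\Lat(2Q)$, and $w=u+u'$ with $u,u'\in\Lat(Q)$.

A negative coordinate of $u$ or $u'$ would give $\nu(u)+\nu(u')\ge\nu(w)+2>2N+2$, which is impossible. So $0\le u,u'\le w$, and one of the two, say $u=(x',y')$, has $\nu(u)=N+1$. Because $|y'|\le|\eta|<N+1$, we have $x'\ne0$. Together with $x'\le\xi_j$ this gives $u\in Z_j$ and proves \eqref{dominate}.

\smallskip\noindent\emph{Step 3.} Suppose $Z_1$ has a point with $x_1\ge4$ and $Z_2$ has a point with $x_2\ge4$. The segment between them contains a point $z^*=((s,s),y^*)$ with $s\ge2$. Then
$$
\frac1sz^*+\Big(1-\frac1s\Big)E=\{(1,1)\}\times\Big(\frac{y^*}s+\Sigma\Big(\frac{s-1}s(N+1)\Big)\Big)
$$
lies in $Q$, and $\nu=N+1$ on it. Again \eqref{count} yields $M$ new points.

\smallskip\noindent\emph{Step 4.} In the remaining case, for $j=1$ or $j=2$ all points of $Z_j$ have their first component in $D=\{0,1,2,3\}^2\setminus\{0\}$. Let $\pi:\RR^{k+1}\to\RR^k$ forget the last coordinate. For $x'\in D$ put
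$$
K_{x'}=\pi\big(\{y'\in\Sigma(N+1-\beta X(x'))\ :\ (x',y')\in Q\}\big)\subset[0,N]^k.
$$
These are compact convex sets, and $\sum_{x'\in D}\#\Lat(K_{x'})\le\#Z$. In \eqref{dominate} we now have $|\eta-y'|=\beta(X(x')-1)\le14\beta$. So each of the $\#W$ distinct lattice points $\pi(\eta)$ is within Euclidean distance $14\beta$ of some $K_{x'}$.

Let $K\subset[0,N]^k$ be compact and convex. Consider the lattice points outside $K$ at distance $\le14\beta$ from $K$. The unit cubes centered at these points lie within distance $\delta=(14+k)\beta\le N$ of the boundary of $K$ in $\RR^k$. The inner and outer parallel bodies of $K$ at distances $\le\delta$ are convex subsets of a cube of side $3N$, so their surface areas are at most $2k(3N)^{k-1}$. Hence the number of these lattice points is at most
$$
4k\delta(3N)^{k-1}=CN^k/a,\qquad\text{where } C=4k(14+k)3^{k-1}.
$$
It follows that
$$
M\le\#W\le\#Z+15CN^k/a.
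$$
For $a\ge a_0=30\cdot5^kk!\,C$ the last term is at most $M/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-gap}]
Fix a multiple $a$ of $6$ with $a\ge\max(a_0,20d)$. For every $\beta\ge1$ the polytope $P=P(a,\beta)$ is normal by Lemma \ref{cross-normal}. Its volume and, by Theorem \ref{many}, its gap satisfy
$$
\vol(P)=\frac{2^da^2}6(a\beta+1)^{d-2},\qquad\gap(P)\ge\frac{(a\beta/5)^{d-3}}{2\,(d-3)!}.
$$
Given a large $V$, take the largest $\beta$ with $\vol(P)\le V$.
\end{proof}

\section{Explicit minimal 3-polytopes}\label{Minimal}

The polytopes below have two orbits of vertices under a group of order $6$. A single edge $[q,r]$ will prevent the removal of one vertex from each orbit. The notation is independent of Section \ref{Gaps}.

\subsection{The construction}
For $x\in\RR^3$ put $S(x)=x_1+x_2+x_3$ and
$$
\rho(x)=(x_3,x_1,x_2),\qquad\tau(x)=(1-x_1,1-x_3,1-x_2).
$$
We have $\tau\rho=\rho^{-1}\tau$. So $\rho$ and $\tau$ generate a group $\Gamma$ of order $6$ of affine automorphisms of $\ZZ^3$.

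Let $(m,n)$ be an integer solution of
\begin{equation}\label{conic}
3m^2-39mn+9n^2-11m-7n-3=1.
\end{equation}
Define
\begin{gather*}
p=(m,\ n,\ -1-m-n),\qquad q=(2m-3n,\ m-11n-3,\ 4-3m+14n),\\
r=\tau q,\qquad Q=Q(m,n)=\conv(\Gamma p\cup\Gamma q).
\end{gather*}
The values of $S$ at $p,q,r,\tau p$ are $-1,1,2,4$. In particular, the vector $t=q-r$ is primitive. Substitution gives
\begin{equation}\label{relation}
\rho q=3p-2\rho p-2(q-r).
\end{equation}
With $u=p-\rho p$ and $U=q-\rho q$, this reads $2t=2u+U+(p-q)$. As $S(u)=S(U)=0$ and $S(p-q)=-2$, it follows that
\begin{align*}
\det(t,u,p-q)&=u_1U_2-u_2U_1\\
&=(2m+n+1)(-m-8n-3)-(n-m)(5m-17n-4).
\end{align*}
This is the left side of \eqref{conic}. Thus $\conv(q,r,\rho p,p)$ is a unimodular simplex, and there are unique affine functions $\ell_1$ and $h$, integral on $\ZZ^3$, with
$$
(\ell_1,h)=(0,0)\text{ at $q$ and $r$},\qquad(1,0)\text{ at }\rho p,\qquad(1,1)\text{ at }p.
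$$
By \eqref{relation}, the points
$$
s=\tfrac12(p+\rho q)=2p-\rho p-t\qquad\text{and}\qquad w=\rho q+p-\rho p
$$
are lattice points, and
\begin{equation}\label{five}
\ell_1=1\quad\text{and}\quad h=0,1,2,3,4\quad\text{at}\quad\rho p,\ p,\ s,\ \rho q,\ w,\quad\text{respectively.}
\end{equation}

Put $\ell_2=\ell_1\circ\rho^{-1}$, $\ell_3=\ell_1\circ\rho$ and $\ell=(\ell_1,\ell_2,\ell_3)$, so that $\ell\circ\rho=\rho\circ\ell$. Let
$$
A=\ell_2(p)-1=\det(t,u,\rho^2p-p)=u_1^2+u_1u_2+u_2^2.
$$
The sum of the $\ell_j$ is $\rho$-invariant. Hence there is an integer $\kappa$ with
\begin{equation}\label{sum}
\ell_1+\ell_2+\ell_3=A+3+\kappa(S+1).
\end{equation}
From \eqref{relation}, \eqref{five} and \eqref{sum} we obtain
\begin{equation}\label{values}
\begin{aligned}
\ell(p)&=(1,A+1,1),&\qquad\ell(q)&=(0,B,1),\\
\ell(r)&=(0,e,f),&\ell(w)&=(1,A,2\kappa+2),
\end{aligned}
\end{equation}
where
$$
B=A+2\kappa+2,\qquad e=2\kappa+\frac{3-A}2,\qquad f=\kappa+\frac{3A+3}2.
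$$

\begin{definition}
A solution of \eqref{conic} is \emph{admissible} if the following hold:
\begin{enumerate}[{\rm({A}1)}]
\item $2\kappa+4\le A\le3\kappa$;
\item $0\le h<5\ell_1$ at all points of $\Gamma p\cup\Gamma q$ other than $q$ and $r$;
\item there are $x^-,x^+\in\ZZ^3$ with $S(x^\pm)=\pm1$, $\ell(x^\pm)\ge(1,1,1)$, and
$$
\ell(x^-)<(\kappa+4,\kappa+4,\kappa+4),\qquad\ell(x^+)<(\kappa+4,\ A+2-\kappa,\ 3\kappa+6).
$$
\end{enumerate}
\end{definition}

In view of \eqref{five}, condition (A2) only concerns the seven points
\begin{equation}\label{seven}
\rho^2p,\quad\rho^2q,\quad\rho r,\quad\rho^2r,\quad\tau p,\quad\rho\tau p,\quad\rho^2\tau p.
\end{equation}

\begin{example}\label{small}
The solution $(4,0)$ gives the polytope displayed in Theorem \ref{main-min}. Here
$$
\ell_1=8x_1+3x_2+12x_3+29,\qquad h=40x_1+16x_2+59x_3+136,
$$
and $(A,\kappa,B,e,f)=(61,23,109,17,116)$. The values of $(\ell_1,h)$ at the points \eqref{seven} are
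$$
(62,292),\ (109,520),\ (116,555),\ (17,83),\ (35,171),\ (100,482),\ (44,215).
$$
For $x^-=(-1,0,0)$ and $x^+=(-1,3,-1)$ we have $\ell(x^-)=(21,17,26)$ and $\ell(x^+)=(18,38,54)$. Therefore $(4,0)$ is admissible.
\end{example}

\begin{lemma}\label{pell}
There are admissible solutions with $A$ arbitrarily large.
\end{lemma}

\begin{proof}
The quadratic part of \eqref{conic} has the nonsquare discriminant $9\cdot157$. By the theory of Pell's equation it is preserved by a hyperbolic matrix $g\in SL_2(\ZZ)$. The eigenlines of $g$ are the irrational lines $m/n=(13\pm\sqrt{157})/2$. Let $c\in\mathbb Q^2$ be the center of the conic; it is different from $(4,0)$. Some power of the map $v\mapsto c+g(v-c)$ preserves $\ZZ^2$. Iterating this power or its inverse on $(4,0)$, we get solutions tending to infinity with
$$
m=(11+\theta)n+O(1),\qquad\theta=\frac{\sqrt{157}-9}2=1.7649\ldots
$$
Along this sequence $A\to\infty$. Since $(2-\theta)(11+\theta)=3$, we also have $q=\theta p+O(1)$.

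On the plane $S=-1$, the functions $(\ell_j-1)/A$ are the barycentric coordinates of the equilateral triangle $\conv(p,\rho p,\rho^2p)$, whose side is $\sqrt{2A}$. So on every plane $S=\text{const}$ the $\ell_j$ have Lipschitz constant $O(\sqrt A)$. Applying the linear part of $\ell_2$ to $U=\theta u+O(1)$ gives $B/A\to\theta$. Consequently,
$$
\kappa/A\to0.382\ldots,\qquad e/A\to0.264\ldots,\qquad f/A\to1.882\ldots,
$$
and (A1) holds eventually.

For (A3), consider the points of the planes $S=-1$ and $S=1$ at which $(\ell_1,\ell_2)$ equals $(A/3,A/3)$ and $(0.3A,0.5A)$, respectively. Choose lattice points $x^-$ and $x^+$ in these planes within distance $1$ of them. Then
$$
\ell(x^-)/A\to(\tfrac13,\tfrac13,\tfrac13),\qquad\ell(x^+)/A\to(0.3,\ 0.5,\ 0.964\ldots).
$$
The upper bounds in (A3), divided by $A$, tend to $0.382\ldots$ for $x^-$, and to $0.382\ldots$, $0.617\ldots$, $1.147\ldots$ for $x^+$. So (A3) holds eventually.

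Applying $\tau$ to \eqref{relation} gives $3\tau p-2\rho^{-1}\tau p=\rho^{-1}r-2(q-r)$. Thus $(g_1,g_2,g_3)=\ell(\tau p)$ satisfies
$$
3g_1-2g_2=e,\qquad3g_2-2g_3=f-3A-1,\qquad3g_3-2g_1=2f-2,
$$
whence $\ell(\tau p)/A\to(0.56\ldots,0.71\ldots,1.63\ldots)$. Together with \eqref{values} this shows that $\ell_1/A$ and $\ell_2/A$ converge at each of the points \eqref{seven}, and that the limit of $\ell_1/A$ is positive. Finally,
$$
Ah=(B+3A)\ell_1+\ell_2-B+(B-e)(S-1),
$$
as one checks at $q,r,\rho p,p$. Therefore $h/\ell_1\to3+\theta<5$ at the seven points, and (A2) holds eventually.
\end{proof}

\subsection{Normality}
Fix an admissible solution. Then $\ell$ is an affine automorphism of $\RR^3$. For $v\in\{p,q,r\}$ put $T_v=\conv(v,\rho v,\rho^2v)$. By \eqref{values}, these triangles are defined within their planes by the following inequalities, where $j\in\ZZ/3\ZZ$:
\begin{equation}\label{triangles}
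T_p:\ \ell_j\ge1,\qquad T_q:\ B\ell_j+\ell_{j+1}\ge B,\qquad T_r:\ (f-e)\ell_j\ge e(\ell_{j+1}-e).
\end{equation}
It follows that the two bases of the truncated pyramid
$$
R=\{x\ :\ \ell(x)\ge(1,1,1),\ -1\le S(x)\le1\}
$$
lie in $T_p$ and $T_q$. Hence $R\subset Q$. In particular, $w,x^-,x^+\in Q$.

\begin{proposition}\label{Q-normal}
The polytope $Q$ is normal.
\end{proposition}

\begin{proof}
By Proposition \ref{facts}(b) we have to write every $y\in\Lat(2Q)$ as a sum of two points of $\Lat(Q)$. We may replace $y$ by $2\gamma(y/2)$ for any $\gamma\in\Gamma$. Put
$$
Y_j=2\ell_j(y/2),\qquad Y=(Y_1,Y_2,Y_3),\qquad\sigma=S(y).
$$
Then $\ell(y-x)=Y-\ell(x)$ for all $x$. By (A2), the function $\ell_1$ is nonnegative on $Q$ and vanishes exactly on $[q,r]$. So $Y\in\ZZ_+^3$.

\smallskip\noindent\emph{Points near the edge $[q,r]$.} If $Y_1=0$, then $y\in2[q,r]$ and we are done. Let $Y_1=1$. Write $y$ as a nonnegative combination of $\Gamma p\cup\Gamma q$ with coefficient sum $2$. The coefficients of $q$ and $r$ add up to at least $1$. Thus $y=x'+x''$ with $x'\in[q,r]$, $x''\in Q$ and $\ell_1(x'')=1$.

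The point $x''$ lies between $y-q$ and $y-r$. These are consecutive lattice points of a line on which $\ell_1=1$ and $h$ is constant. This constant is an integer, and by (A2) it lies in $[0,5)$. By \eqref{five}, the line contains a lattice point of $Q$. The segment from this point to $x''$ contains $y-q$ or $y-r$. So one of them lies in $Q$, as required.

\smallskip We can now assume $2\ell_1(\gamma(y/2))\ge2$ for all $\gamma\in\Gamma$. In particular, $Y\ge(2,2,2)$. Since $\tau$ replaces $\sigma$ by $6-\sigma$, we can also assume $-2\le\sigma\le3$. If $\sigma=\mp2$, then $y/2$ lies in the lattice triangle $T_p$ or $T_q$, and Proposition \ref{facts}(a) applies. In the other cases it is sufficient to find
\begin{equation}\label{goal}
x\in\Lat(Q)\quad\text{with}\quad\ell(x)<Y\quad\text{and}\quad|\sigma-S(x)|\le1,
\end{equation}
because then $y-x\in R$. By \eqref{sum},
$$
Y_1+Y_2+Y_3=2A+6+(\sigma+2)\kappa.
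$$

\smallskip\noindent\emph{The cases $\sigma=-1,0$.} If some $Y_j>A+1$, a vertex of $T_p$ satisfies \eqref{goal}. Otherwise all $Y_j\ge\kappa+4$, and we take $x^-$.

\smallskip\noindent\emph{The case $\sigma=1$.} If some $Y_j>B$, we take a vertex of $T_q$. Otherwise rotate so that $Y_1$ is the smallest coordinate. If $Y_2>A$ and $Y_3>2\kappa+2$, we take $w$. If $Y_2\le A$, then, using (A1),
$$
Y_1\ge\kappa+4,\qquad Y_2\ge\frac{A+\kappa+4}2\ge A+2-\kappa,\qquad Y_3\ge3\kappa+6,
$$
and we take $x^+$. If $Y_3\le2\kappa+2$, then
$$
Y_3\ge Y_1\ge A+2-\kappa\ge\kappa+4,\qquad Y_2\ge2A+2-\kappa\ge3\kappa+6,
$$
and we take $\rho^{-1}x^+$.

\smallskip\noindent\emph{The case $\sigma=3$.} The mean of the $Y_j$ is $\mu=(2A+6+5\kappa)/3$. By (A1),
$$
0<e<\mu\le f-e\qquad\text{and}\qquad\mu<B.
$$
Rotate so that $Y_1$ is the smallest coordinate. If then $Y_2\le e$, pass to $(Y_2,Y_3,Y_1)$. In either case we arrive at
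\begin{equation}\label{position}
Y_1\le\mu,\qquad Y_2>e,\qquad Y_1\le\max(e,Y_3).
\end{equation}
Put $\delta=B+e-Y_2$ and $\delta'=f+1-Y_3$. Then $\delta+\delta'=Y_1$. There are three possibilities.

(i) $\delta'\le0$. Then $x=r$ satisfies \eqref{goal}.

(ii) $e\delta'\ge(f-e)\delta$. We show that $y-q\in T_r$. We have $S(y-q)=2$ and
$$
\ell(y-q)=(Y_1,\ e-\delta,\ f-\delta').
$$
The inequality for $T_r$ in \eqref{triangles} with $j=2$ is our assumption. For $j=3$ it reads $(f-e)(Y_3-1)\ge e(Y_1-e)$, which follows from \eqref{position}. The inequality with $j=1$ belongs to the edge $[r,\rho^2r]=\tau[q,\rho q]$ of $T_r=\tau T_q$. On the plane $S=2$ it is therefore equivalent to $(B\ell_1+\ell_2)\circ\tau\ge B$. At $y-q$ the left side equals
$$
2B\ell_1(\tau(y/2))+2\ell_2(\tau(y/2))-e\ge2B-e>B.
$$

(iii) $0<e\delta'<(f-e)\delta$. Then $0<\delta<Y_1$. The lattice point $x=r-\rho^{-1}(y-q-r)$ has $S(x)=2$ and
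$$
\ell(x)=(\delta,\ e+\delta',\ f-Y_1),\qquad Y-\ell(x)=(\delta',\ B-Y_1,\ \delta+1)>0.
$$
It remains to check that $x\in T_r$. The three inequalities are
\begin{gather*}
(f-e)\delta\ge e\delta',\qquad(f-e)(e+\delta')\ge e(f-e-Y_1),\\
(f-e)(f-Y_1)\ge e(\delta-e).
\end{gather*}
The first holds by assumption and the second is clear. The third follows from $\delta<Y_1\le f-e$. Thus $x$ satisfies \eqref{goal}.
\end{proof}

\subsection{Minimality}

\begin{proposition}\label{Q-minimal}
The polytope $Q$ is a minimal element of $\np(3)$.
\end{proposition}

\begin{proof}
Otherwise there is a normal polytope $Q'$ with $\Lat(Q')=\Lat(Q)\setminus\{v\}$, where $v$ is a vertex of $Q$. Applying $\Gamma$, we can assume $v=p$ or $v=\rho q$. By \eqref{relation},
$$
p+r=\tfrac12(\rho p+s+q+r),\qquad\rho q+q=\tfrac12(s+w+q+r).
$$
So $p+r\in2Q'$ if $v=p$, and $\rho q+q\in2Q'$ if $v=\rho q$.

In a representation of either point as a sum of two points of $\Lat(Q')$, the values of $\ell_1$ on the summands are $0$ and $1$. Hence one summand is $q$ or $r$. Since the other summand is not $v$, it must be $p-t$ in the first case and $\rho q+t$ in the second. But \eqref{values} and (A1) give
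$$
\ell_2(p-t)=\frac{1-A}2<0,\qquad\ell_3(\rho q+t)=\frac{2\kappa+3-A}2<0.
$$
Neither point lies in $Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-min}]
Combine Example \ref{small} and Lemma \ref{pell} with Propositions \ref{Q-normal} and \ref{Q-minimal}. The volumes of the resulting polytopes are unbounded, since $\vol(Q)\ge\vol(\conv(T_p,q))=2A$.
\end{proof}

\begin{remark}
The products $Q\times[0,1]^{d-3}$ are also minimal, because each of their vertices lies in a face equivalent to $Q$. On the other hand, any vertex can be removed from a lattice segment or polygon. Thus, for $d\ge1$, the poset $\np(d)$ has $d$-dimensional minimal elements if and only if $d\ge3$, and then it has infinitely many up to unimodular equivalence.
\end{remark}

Our constructions leave the following points open.

\begin{question}
\begin{enumerate}[{\rm(a)}]
\item For fixed $d\ge4$, what is the order of the largest gap above a normal $d$-polytope of volume $\le V$? Is it $o(V)$?
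\item The polytopes $Q(m,n)$ lie between the planes $S=-1$ and $S=4$. Are there minimal normal $3$-polytopes of arbitrarily large lattice width?
\end{enumerate}
\end{question}

\end{document}
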